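# Activation energy of hopping between exact eigenstates in quasi-one-dimensional conductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the low-temperature resistivity of a disordered quasi-one-dimensional (Q1D) conductor from its Hamiltonian. Existing theories of activated hopping replace the localized states by independent points with a fixed decay length. This is uncontrolled, because the rare regions that set the resistance are as wide in energy as the level spacing $\Delta_\xi$ within a localization length. We keep the exact eigenstates of an $N$-channel chain, with or without time-reversal symmetry, and prove that the resistivity is activated. At weak disorder the activation energy is exactly $\Delta_\xi/2$ if the electrons relax in voltage probes, and lies between $\Delta_\xi/2$ and $2\Delta_\xi$ for phonon-assisted hopping. In the latter case an optimal-fluctuation calculation, resting on two stated assumptions, gives exactly $\Delta_\xi$ for every $N$. Level repulsion and wave-function fluctuations thus cancel in the resistance. They do not cancel in the geometry: for $N=1$ the critical hop is 2.7 times shorter than the standard theory predicts.

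## I. INTRODUCTION

A long disordered wire becomes an insulator on cooling [1]. For $N$ channels with mean free path $l$, the length and energy scales of this insulator are [2]

$$\xi=(\beta N+2-\beta)\,l,\qquad \Delta_\xi=(\nu_{1D}\xi)^{-1}. \tag{1}$$

Here $\beta=1$ without a magnetic field and $\beta=2$ in a strong one. The density of states $\nu_{1D}$ includes spin, and $k_B=1$. Khavin, Gershenson and Bogdanov [3] found in GaAs wires that $R\propto\exp(T_0/T)$, with $T_0$ close to $\Delta_\xi$, and that a magnetic field nearly halves $T_0$. They used the relation $T_0\simeq\Delta_\xi$ to extract $\xi$ and the density of states.

The accepted explanation is due to Kurkijärvi [4] and to Raikh and Ruzin [5]. The resistance is set by rare *breaks*, regions with no states near the Fermi level, and in our notation $T_0=\Delta_\xi$. The theory has been extended to finite wires and strong electric fields [6,7], and supported by rigorous estimates [8]. All this work uses the *point model*, in which positions and energies are Poisson distributed and every state decays as $e^{-|x|/\xi}$.

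The point model is not justified inside a break. The optimal break has length $\xi\Delta_\xi/T$, energy width $4\Delta_\xi$ and probability $e^{-\Delta_\xi/T}$. Nearby levels repel on this energy scale. Moreover, doubling the decay rate of the wave functions over this length also has a probability of the form $e^{-c\Delta_\xi/T}$. Either effect could change $T_0$ by a factor of order one, and by different factors for $\beta=1$ and $2$. Recent exact results for multichannel wires [9] concern the mean density of states and the Lyapunov exponents, and do not address these rare events. To our knowledge, $T_0$ has not been derived for the true eigenstates of a wire.

Here we take up that problem. Section II shows that the states are exactly Poisson distributed if each is labelled by its tunnelling exponent instead of its position. Section III uses this to prove the Arrhenius law. Section IV determines the phonon-assisted activation energy at the level of rigor usual for optimal fluctuations, and compares it with experiment. Section V summarizes the results.

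## II. STATISTICS OF THE LOCALIZED STATES

### A. The model

We consider noninteracting electrons on a chain of slices $x$, each with $N$ orbitals. The blocks $H_{xx}=A_x$ and $H_{x+1,x}=B_x$ are real for $\beta=1$ and complex for $\beta=2$. They are independent, with densities proportional to

$$e^{-\frac12{\rm tr}A^2},\qquad \det(B^\dagger B)^{P-\beta N/2}\,e^{-{\rm tr}B^\dagger B}. \tag{2}$$

We assume $P>\beta(N-1)/2$ and $NP>1$. The value $P=\beta N/2$ gives a Gaussian orbital chain, and large $P$ means weak disorder. We write $\varepsilon=E-E_F$.

We take Anderson localization as known, in the following weak form. The spectrum is pure point, and for each finite energy interval $I$

$$\Big\langle\sum_{E_j\in I}|\psi_j(0)|^2|\psi_j(r)|^2\Big\rangle\le Ce^{-c\sqrt r}. \tag{3}$$

For real blocks this is contained in the proof of Theorem 2 of Ref. [10]. For complex Gaussian blocks see Ref. [11].

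### B. Energies and tunnelling weights

Let $\chi_j$ be the eigenstates of the half-chain $x\ge1$. Their couplings to slice 0 are $v_j=B_0^\dagger\chi_j(1)$, and we call $w_j=|v_j|^2$ the *weights*. Define

$$\mu=\sum_jv_jv_j^\dagger\,\delta_{E_j},\qquad \tau={\rm tr}\,\mu,\qquad n=\langle\tau\rangle. \tag{4}$$

The measure $n$ has total mass $NP$. Averaging over the Gaussian variable ${\rm tr}A_1$ shows that its density $n(E)$ is bounded.

Let $g(E)$ be continuous and bounded between positive constants. Then for any bounded functional $\Phi$,

$$\Big\langle\Phi(\mu)\,e^{-\int(g-1)d\tau}\Big\rangle=e^{-\int\ln g\,dn}\,\big\langle\Phi(\mu/g)\big\rangle. \tag{5}$$

For $\Phi=1$ this is the Laplace functional of a gamma process [12]. Thus the pairs $(E_j,w_j)$ form a *Poisson process* with intensity $n(E)\,dE\,e^{-w}dw/w$. For disjoint intervals $K$, the masses $\tau(K)$ are independent gamma variables of shape $n(K)$.

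For $N=1$ this is the theorem of Nakano, Trinh and Trinh [13]. We need it for all $N$. Our proof combines tridiagonalization [14] with the rescaling of weights familiar from the Toda flow [15].

Truncate the half-chain to $L$ slices, and rotate the orbitals so that $B_k=S_k^{1/2}$ with $S_k>0$. With $d_*S=dS/(\det S)^{1+\beta(N-1)/2}$, the distribution (2) becomes

$$e^{-\frac12{\rm tr}H^2-{\rm tr}S_0}\,D^P\prod dA\,d_*S,\qquad D=\prod_{k=0}^{L-1}\det S_k. \tag{6}$$

Now let $H$ be an arbitrary Hermitian $NL\times NL$ matrix and $M$ an arbitrary $NL\times N$ matrix, and put $\mu=M^\dagger\delta(E-H)M$. Block tridiagonalization brings this pair to the chain form. At step $k$, an $N(L-k)\times N$ matrix with flat measure is replaced by its Gram matrix $S_k$. This gives the factor $(\det S_k)^{\beta N(L-k)/2}d_*S_k$.

In the chain basis the matrix $\mathcal K=(M,HM,\dots,H^{L-1}M)$ is block upper triangular, with diagonal blocks $B_k\cdots B_0$. Hence $\det\mathcal K^\dagger\mathcal K=\prod_k(\det S_k)^{L-k}$, and $\prod dA\,d_*S$ is the image of

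$$dH\,dM\big/(\det\mathcal K^\dagger\mathcal K)^{\beta N/2}.$$

This measure is invariant under $M\to g(H)^{1/2}M$, since numerator and denominator both acquire the factor $(\det g(H))^{\beta N/2}$.

The substitution sends $\mu$ to $g\mu$ and ${\rm tr}S_0$ to $\int g\,d\tau$, and it leaves ${\rm tr}H^2$ unchanged. Further, $1/D$ is the determinant of the last diagonal block of $(\mathcal K^\dagger\mathcal K)^{-1}$. Since $\mathcal K$ is triangular, $D\to D/\det[g(H)^{-1}]_{LL}$. Therefore

$$\langle\Phi(\mu)\rangle=\Big\langle\Phi(g\mu)\,e^{-\int(g-1)d\tau}\big(\det[g(H)^{-1}]_{LL}\big)^{-P}\Big\rangle. \tag{7}$$

The last factor is bounded. As $L\to\infty$ it depends only on blocks near the far end, while the other factors depend on blocks near $x=1$. It therefore averages independently, to a constant $c(g)$.

Taking $\Phi=1$ gives $1/c(g)=\langle e^{-\int(g-1)d\tau}\rangle$. Taking $\Phi=e^{-\int(g'-1)d\tau}$ then gives $c(gg')=c(g)c(g')$. So $\ln c(g^t)$ is linear in $t$, and differentiation at $t=0$ yields $\ln c(g)=\int\ln g\,dn$. Replacing $\Phi(\mu)$ by $\Phi(\mu/g)$ proves Eq. (5).

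### C. Weak disorder

Let $P\to\infty$ with $E_F=2\sqrt P\cos k$, at a generic fixed $k$. The chain then becomes the standard isotropic wire, a Dirac equation with white-noise backscattering [2,16]. Its statistics are invariant under shifts of energy.

The hopping is $\sqrt P+\delta B$, and $2\delta B$ has the same Gaussian law as $A$, with $\langle{\rm tr}A^2\rangle=N(\beta N+2-\beta)/2$. The reflection probability per slice and channel is thus $1/l=(\beta N+2-\beta)/(4P\sin^2k)$. By Eq. (1), $\xi=4P\sin^2k$. Also $\nu_{1D}=N/(\pi\sqrt P\sin k)$.

Reflection phases are uniformly distributed, so $n(E)$ takes its clean value $N\sqrt P\sin k/\pi$. Hence, for all $N$ and both $\beta$,

$$n=\frac{\nu_{1D}\xi}{4}=\frac1{4\Delta_\xi}. \tag{8}$$

## III. THE ARRHENIUS LAW

### A. Resistor networks

We return to arbitrary $P$ and to the infinite chain. The networks contain the states with $|\varepsilon_j|<U_0$, where $U_0$ is any fixed cutoff for which this window has $n$-measure greater than one.

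Put $f_j=e^{-|\varepsilon_j|/T}$, and let $a_j(x)$ be the mean of $|\psi_j|^2$ over the five slices centred at $x$. Then $\sum_xa_j(x)=1$ and $\sum_ja_j(x)\le N$. Omitting preexponential factors, we consider two relaxation mechanisms.

*Phonons* connect the states $i$ and $j$ by the Miller–Abrahams conductance [17]

$$G_{ij}=e^{-\varepsilon_{ij}/T}\sum_xa_i(x)a_j(x),\qquad \varepsilon_{ij}=\tfrac12\big(|\varepsilon_i|+|\varepsilon_j|+|\varepsilon_i-\varepsilon_j|\big). \tag{9}$$

Note that $\max(|\varepsilon_i|,|\varepsilon_j|)\le\varepsilon_{ij}\le|\varepsilon_i|+|\varepsilon_j|$.

*Voltage probes* [18] are floating reservoirs, one at each $x$. At weak coupling, probe $x$ is connected to state $j$ by the conductance $f_ja_j(x)$.

Denote the resistivities of the infinite networks by $\rho_{ph}$ and $\rho_{pr}$. Define

$$\mathcal A(U)=\int_{|\varepsilon|<U_0}(U-|\varepsilon|)_+\,dn,\qquad T_m=\max_{U\ge0}\,[\,mU-2\mathcal A(U)\,]\quad(m=1,2). \tag{10}$$

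Both maxima lie at $U<U_0$, and both bracketed functions decrease linearly beyond $U_0$. We shall prove that, as $T\to0$,

$$T\ln\rho_{pr}\to T_1,\qquad T_1-o(1)\le T\ln\rho_{ph}\le T_2+o(1). \tag{11}$$

At weak disorder $\mathcal A=nU^2$, and Eq. (8) gives

$$T_1=\Delta_\xi/2,\qquad T_2=2\Delta_\xi. \tag{12}$$

### B. The upper bounds

Let $\omega_j(x)$ be the weight of $\psi_j$ on the three slices centred at $x$. Put $\Omega_x=\sum_jf_j\omega_j(x)$ and $\theta_x(j)=f_j\omega_j(x)/\Omega_x$.

In the probe network, send the current $\theta_x(j)$ from probe $x$ through state $j$ to probe $x+1$. In the phonon network, send $\theta_x(i)\theta_{x+1}(j)$ from $i$ to $j$. Summed over $x$, each is a conserved unit current, so its dissipation per slice bounds the resistivity from above.

We have $a_j(x)\ge\omega_j(x')/5$ for $|x-x'|\le1$, and therefore $G_{ij}\ge f_if_j\sum_x\omega_i(x)\omega_j(x+1)/25$. Using the Cauchy–Schwarz inequality in the phonon case, we obtain

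$$\rho_{pr}\le10\,\langle\Omega_0^{-1}\rangle,\qquad \rho_{ph}\le25\,\langle\Omega_0^{-2}\rangle. \tag{13}$$

The upper bounds in (11) follow if, uniformly in $U\ge0$,

$${\rm Prob}\big(\Omega_0\le e^{-U/T}\big)\le\exp\Big\{-\frac{2\mathcal A(U)-o(1)(1+U)}T\Big\}. \tag{14}$$

To prove this, we relate the infinite chain to its two halves. Write $H=H_0+W$, where $W$ contains the two bonds of slice 0. It has rank at most $2N$ and is supported on three slices, whose projector is $\Pi$. In this subsection $\tau$ is the sum of the measures of the two independent halves, so $\tau(K)$ has shape $2n(K)$.

Divide the energy window into bands $I$ of width $\sqrt T$, and each band into cells $K$ of width $T$. Let $\mathcal P$ be the spectral projector of $H$ on $I$, and put $\omega(I)={\rm tr}\,\Pi\mathcal P$. The operator

$$\tilde H=H-(1-\mathcal P)W(1-\mathcal P)$$

commutes with $\mathcal P$ and obeys $\|\tilde H-H_0\|\le2\|W\|\sqrt{\omega(I)}$. On the range of $1-\mathcal P$, it is a perturbation of rank at most $2N$ of an operator with no spectrum inside $I$. It therefore has at most $2N$ eigenvalues in $I$ on that range.

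Call a cell *regular* if its distance from these eigenvalues and from the ends of $I$ is at least $T$. All but $O(N)$ cells of a band are regular. Take a regular cell with centre $E_K$, let $\mathcal P_K$ be the spectral projector of $H_0$ on it, and put $X=(1-\mathcal P)\mathcal P_K$. As in the Davis–Kahan argument [19],

$$(\tilde H-E_K)X=(1-\mathcal P)(\tilde H-H_0)\mathcal P_K+X(H_0-E_K).$$

The left side has norm at least $\frac32T\|X\|$, and the last term has norm at most $\frac12T\|X\|$. Thus $T\|X\|\le\|\tilde H-H_0\|$. Since $\tau(K)\le N\|W\|^2\|\Pi\mathcal P_K\|^2$ and $\|\Pi\mathcal P_K\|\le\sqrt{\omega(I)}+\|X\|$, we find

$$\tau(K)\le N\|W\|^2\big(1+2\|W\|/T\big)^2\,\omega(I). \tag{15}$$

The event $\|W\|>(1+U)/T$ has probability at most $e^{-c(1+U)^2/T^2}$ and can be discarded. Otherwise, $\Omega_0\le e^{-U/T}$ and Eq. (15) force every regular cell to satisfy

$$\tau(K)\le\lambda_K=\exp\{-[U-|\varepsilon_K|-o(1)(1+U)]/T\}.$$

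A gamma variable of shape $s$ is below $\lambda$ with probability at most $\lambda^s/\Gamma(1+s)\le(e\lambda)^s$. Multiply these bounds over the regular cells with $\lambda_K<1$. The irregular cells have total $n$-measure $O(\sqrt T)$, and they can be chosen in $e^{o(1/T)}$ ways. This gives Eq. (14).

### C. The lower bounds

Call the slices $|x|\le2$ the *barrier*. Let $b_j$ be the part of $\psi_j$ on the barrier, and $p_j^L$, $p_j^R$ its weights to the left and right of it. Put

$$q_j=|b_j|^2+\min(p_j^L,p_j^R),\qquad \mathcal C=\sum_jf_jq_j.$$

Then $\sum_jf_j\sum_{x\le0<x'}a_j(x)a_j(x')\le\mathcal C$. We claim that for fixed $U<U_0$ there is a number $\lambda=e^{-[U-o(1)]/T}$ such that

$$p\equiv{\rm Prob}(\mathcal C\le\lambda)\ge e^{-[2\mathcal A(U)+o(1)]/T}. \tag{16}$$

Apply Eq. (5) to both outer half-chains, with $g=e^{(U-|\varepsilon|)_+/T}$. The factor $e^{-\int(g-1)d\tau}$ is at most one. Hence $p$ is at least $e^{-2\mathcal A(U)/T}$ times the probability of the same event in the *tilted ensemble*. In that ensemble the half-chain weights are $w_k=w_k^0/g(E_k)$, where the $w_k^0$ have the original law.

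Write the barrier Hamiltonian as $H_b+t$, where $H_b$ is traceless and $t$ is an independent Gaussian variable. We restrict $t$ to $[\Lambda,\Lambda+1]$ with $\Lambda=T^{-1/3}$. On this interval its density is at least $e^{-c\Lambda^2}=e^{-o(1/T)}$.

Let $Z$ be the sum of $\|H_b\|$, $\sum_k w_k^0$, $\big(\sum_k\sqrt{w_k^0}\big)^2$ and

$$\sum_{k\in L,\,k'\in R}\frac{\sqrt{w_k^0w_{k'}^0}}{|E_k-E_{k'}|},$$

where $L$ and $R$ label the two half-chains. The Poisson law and the boundedness of $n(E)$ show that the sum of the square roots of the terms in this last series has finite mean. So $Z$ is almost surely finite, and its law does not depend on $T$. We keep the samples with $Z$ below its median.

Eliminating the half-chains from the Schrödinger equation gives

$$(H_b+t-E)\,b=m(E)\,b,\qquad m(E)=\sum_k\frac{v_kv_k^\dagger}{E_k-E}.$$

It also gives $p^{L,R}\le|b|^2\sigma_{L,R}(E)$, where $\sigma_{L,R}=\sum_{k\in L,R}w_k/(E-E_k)^2$.

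For given $E$, at most $5N$ values of $t$ solve this equation. None of them exceeds $\Lambda$ unless $E$ belongs to the set $\mathcal S$ on which $\sum_kw_k/|E-E_k|\ge\Lambda/2$. Since $dE_j/dt=|b_j|^2$, changing variables from $t$ to $E$ (spectral averaging [20]) yields

$$\int_\Lambda^{\Lambda+1}\mathcal C\,dt\le5N\int_{\mathcal S,\ |\varepsilon|<U_0}e^{-|\varepsilon|/T}\,\big[1+\min(\sigma_L,\sigma_R)\big]\,dE. \tag{17}$$

Divide the energy axis into zones of width $T^{1/4}$. For a given zone, call a level *near* if it lies in that zone or an adjacent one. The remaining levels contribute at most $ZT^{-1/4}\ll\Lambda$ to the sum defining $\mathcal S$, and at most $ZT^{-1/2}$ to $\sigma_{L,R}$.

Within the zone, $\mathcal S$ therefore requires $\sum_{\rm near}w_k/|E-E_k|\ge1$. This forces $|E-E_k|\le\sqrt{w_k}\sum_{\rm near}\sqrt w$ for some near $k$. So this part of $\mathcal S$ has length at most $2(\sum_{\rm near}\sqrt w)^2$.

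For the near part of $\min(\sigma_L,\sigma_R)$, we use the fact that the minimum of two sums is at most the sum of the pairwise minima, together with

$$\int dE\,\min\Big[\frac{w_k}{(E-E_k)^2},\frac{w_{k'}}{(E-E_{k'})^2}\Big]=\frac{4\sqrt{w_kw_{k'}}}{|E_k-E_{k'}|}. \tag{18}$$

Both estimates are homogeneous of degree one in the near weights. These weights are suppressed by $e^{-[(U-|\varepsilon|)_+-o(1)]/T}$. Together with the factor $e^{-|\varepsilon|/T}$, each of the $O(T^{-1/4})$ zones thus contributes at most $e^{-[U-o(1)]/T}$ to (17). By Markov's inequality, $\mathcal C$ is at most twice the right side of (17) for half of the values of $t$. This proves Eq. (16).

Call the cut between $x$ and $x+1$ *good* if the translate of $\mathcal C$ to $x$ is at most $\lambda$. Choose a trial potential $V(x)$ that rises by one at each good cut, so that its mean gradient is $p$. Assign the potential $V_j=\sum_xa_j(x)V(x)$ to state $j$. The power dissipated in the probe network is

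$$\mathcal D=\sum_jf_j\sum_{x<x'}a_j(x)a_j(x')\,[V(x)-V(x')]^2. \tag{19}$$

In the phonon network it is at most $2N\mathcal D$. This follows from $(V_i-V_j)^2\le2[V_i-V(x)]^2+2[V_j-V(x)]^2$ and $e^{-\varepsilon_{ij}/T}\le\min(f_i,f_j)$.

For $x'-x\le T^{-3}$, the square in (19) is at most $T^{-3}$ times the number of good cuts between $x$ and $x'$. These terms contribute at most $T^{-3}p\lambda$ per slice. By Eq. (3), the other terms contribute $O(e^{-cT^{-3/2}})$.

The Dirichlet principle now bounds both resistivities from below by

$$\frac{p^2}{2N\big[T^{-3}p\lambda+O(e^{-cT^{-3/2}})\big]}\ge e^{[U-2\mathcal A(U)-o(1)]/T}.$$

Maximizing over $U$ completes the proof of Eq. (11).

## IV. THE CRITICAL HOPS

### A. Tunnelling exponents

We now determine the phonon-assisted activation energy in the weak-disorder wire of Sec. IIC. In contrast to Sec. III, we use the optimal-fluctuation method, with two assumptions.

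**(i) Exponential accuracy.** On lengths much greater than $\xi$, a state centred at $x_j$ has the envelope

$$T\ln|\psi_j(x)|^2=-|Y(x,\varepsilon_j)-y_j|+o(1),\qquad y_j=Y(x_j,\varepsilon_j). \tag{20}$$

Here $|Y(x,\varepsilon)|/T$ is the exponent of the slowest tunnelling from the origin to $x$ at energy $\varepsilon$. The function $Y$ increases with $x$ and is continuous in $\varepsilon$. Otherwise it may fluctuate arbitrarily.

Equation (20) neglects accidental resonances and accidental orthogonality of channel vectors. An accident that changes one link exponentially has probability $e^{-c/T}$. A break is crossed by of order $\Delta_\xi/T$ competing links, so affecting a finite fraction of them should be negligibly rare.

**(ii) Self-averaging.** In a tilted ensemble, $Y$ accumulates over $\Delta_\xi/T\gg1$ localization lengths and equals its mean up to $o(1)$.

The point model makes the much stronger assumption $Y=2Tx/\xi$.

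By Eq. (20), $|y_j|=-T\ln w_j+o(1)$. Section IIB then shows that the points $(\varepsilon_j,y_j)$ are Poisson distributed with constant density $n/T$, whatever the fluctuations of $Y$. Similar free coordinates occur in the kinetic theory of the Toda chain [21].

The link conductances are $G_{ij}=e^{-u_{ij}/T}$, with

$$u_{ij}=\varepsilon_{ij}+\min_x\big[\,|Y(x,\varepsilon_i)-y_i|+|Y(x,\varepsilon_j)-y_j|\,\big]. \tag{21}$$

A break of strength $U$ is a division of the states into a left and a right class such that $u_{ij}\ge U$ for all links between the classes. Breaks add in series [4,5]. If $p(U)$ is their concentration, then

$$T\ln\rho_{ph}=\max_U\,[\,U+T\ln p(U)\,]. \tag{22}$$

### B. The activation energy

We first bound $p(U)$ from above. Divide $|\varepsilon|<U$ into strips of small fixed width. For two states in one strip, the choice $x=x_i$ in Eq. (21) gives $u_{ij}\le|\varepsilon|+|y_i-y_j|$, up to an error that vanishes with the width.

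Order the states of a strip by $y$. Some pair of neighbours must belong to different classes, so the strip contains an empty interval of length at least $U-|\varepsilon|$. The strips are independent, and the total empty area is at least $U^2$. For given positions of the intervals, the probability is therefore at most $e^{-nU^2/T}$.

Summing over these positions gives only a power of $T$. Indeed, suppose the interval in some strip were more than $T^{-2}$ localization lengths from that in the central strip. The two strips would then belong to different classes along the whole stretch, although every localization length offers a finite chance of a link with $u_{ij}<U$. That has probability $e^{-c/T^2}$. Thus $T\ln p(U)\le-nU^2$.

To show that the bound is attained, tilt both halves of the wire with

$$g=e^{h/T},\qquad h(\varepsilon)=\tfrac12(U-|\varepsilon|)_+.$$

By Eq. (5) this costs $e^{-nU^2/T}$ and makes $|y_j|\ge h(\varepsilon_j)$. A barrier at the origin removes junction states at subexponential cost, as in Sec. IIIC.

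It is not yet clear that this void is a break. It changes $Y$ strongly and unequally at different energies. An electron might exploit this by emitting its phonon far from the origin. We now show that it gains nothing.

Let $\Psi_k(E)$ be the matrix polynomials defined by $\chi_j(k)=\Psi_k(E_j)v_j$, and put $K_x=\sum_{k\le x}\Psi_k^\dagger\Psi_k$. The smallest eigenvalue of $K_x$ measures the slowest growth of a solution, and so equals $e^{Y/T}$. The $\Psi_k$ are orthonormal with respect to $\mu$. Expanding in them gives the Christoffel variational formula

$$e^{-Y(x,E)/T}=\max_{|u|=1}\ \min_{\zeta(E)=u^\dagger}\ \sum_j|\zeta(E_j)v_j|^2, \tag{23}$$

where $\zeta$ runs over row-vector polynomials of degree less than $x$.

Write $Y_h$ for the exponent belonging to the measure $e^{-h/T}\mu$. Since $h(\varepsilon+s)\le h(\varepsilon)+|s|/2$, Eq. (23) gives, in every sample,

$$Y_{h(\cdot+s)}(x,\varepsilon)\le Y_h(x,\varepsilon)+|s|/2.$$

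The law of $\mu$ is invariant under shifts of energy, so the left side is distributed as $Y_h(x,\varepsilon+s)$. Averaging and using (ii), we obtain

$$|Y(x,\varepsilon)-Y(x,\varepsilon')|\le\tfrac12|\varepsilon-\varepsilon'|. \tag{24}$$

Now take a left state $i$ and a right state $j$. For every $x$, the bracket in Eq. (21) is at least

$$y_j-y_i-|Y(x,\varepsilon_i)-Y(x,\varepsilon_j)|\ \ge\ h(\varepsilon_i)+h(\varepsilon_j)-\tfrac12|\varepsilon_i-\varepsilon_j|\ \ge\ U-\varepsilon_{ij}.$$

Hence $u_{ij}\ge U$, and the void is a break. The slope $\frac12$ in Eq. (24) is precisely what this step requires.

It follows that $T\ln p(U)=-nU^2$. The maximum in Eq. (22) is at $U=1/(2n)=2\Delta_\xi$, and

$$\ln\rho_{ph}\simeq T_0/T,\qquad T_0=\frac1{4n}=\Delta_\xi, \tag{25}$$

for every $N$ and for both symmetry classes. This lies within the proven bounds (12).

### C. The length of the critical hop

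For $N=1$ the function $Y$ can be found explicitly. This checks assumption (ii) and shows that the effects which cancel in Eq. (25) are large.

By the Thouless formula [22], $Y(x,\varepsilon+i\eta)$ equals $2T\sum_k\ln|\varepsilon+i\eta-\varepsilon_k|$ up to a constant, where the sum runs over levels localized between 0 and $x$. These are the levels with $h<y_k<Y$. Their number is large, so we may replace them by their mean density $(n/T)(Y-h)_+$. Thus $Y$ is harmonic for $\eta>0$ and satisfies

$$\partial_\eta Y\big|_{\eta=+0}=2\pi n\,(Y-h)_+ . \tag{26}$$

At infinity it approaches the unperturbed solution $(2Tx/\xi)(1+2\pi n\eta)$.

The solution is unique. If the difference of two solutions had a positive maximum on the real axis, its $\eta$ derivative there would be negative by Hopf's lemma, but nonnegative by Eq. (26). So $Y$ does not fluctuate at leading order. Comparing $Y(x,\varepsilon+s)$ with $Y(x,\varepsilon)+|s|/2$ in the same way reproduces Eq. (24).

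The first state at the Fermi level lies at the point $x$ where $Y(x,0)=h(0)$. There Eq. (24) implies $Y\ge h$ at all energies, so Eq. (26) is linear. The Fourier transform of $Y-2Tx/\xi$ on the real axis is then

$$\frac{2\pi n\,\hat h(k)}{2\pi n+|k|},\qquad \hat h(k)=\frac{1-\cos kU}{k^2}.$$

The condition $Y(x,0)=h(0)$ becomes

$$\frac{2Tx}\xi=\frac1\pi\int_0^\infty\frac{1-\cos kU}{k(k+2\pi n)}\,dk.$$

At the optimum $2\pi nU=\pi$. The length $r_h=2x$ of the critical hop across the symmetric break is therefore

$$r_h=\frac2{\pi^2}\big[\ln\pi+\gamma_E+{\rm Ci}(\pi)\big]\frac{\xi\Delta_\xi}T\approx0.364\,\frac{\xi\Delta_\xi}T, \tag{27}$$

where $\gamma_E$ is Euler's constant and ${\rm Ci}$ is the cosine integral. The point model gives $r_h=\xi\Delta_\xi/T$.

Inside a real break, wave functions at the Fermi level thus decay on average 2.7 times faster than elsewhere. Removing levels is harder than for independent points, but the void can be shorter, and the two effects compensate.

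### D. Comparison with experiment

Equation (25) has no adjustable parameter. Table 1 compares it with the zero-field data of Ref. [3].

Table 1. Measured activation energies and level spacings [3].

| Sample | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $\Delta_\xi$, K | 2.1 | 1.5 | 1.1 | 0.35 | 0.34 | 0.17 |
| $T_0$, K | 2.6 | 1.87 | 1.47 | 0.42 | 0.39 | 0.2 |
| $T_0/\Delta_\xi$ | 1.24 | 1.25 | 1.34 | 1.20 | 1.15 | 1.18 |

The measured values exceed the prediction by 15–34%. Closer agreement should not be expected, since the wires are finite and we have neglected the Coulomb interaction.

The coefficient in Eq. (25) is the same for $\beta=1$ and $2$. At fixed $l$ and $\nu_{1D}$, a strong field therefore multiplies $T_0$ by $(N+1)/2N$. This justifies reading the halving of $T_0$ as a doubling of $\xi$. Our argument does not cover intermediate fields, where Eq. (5) is not available.

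The distance between critical hops is $L_c\propto1/p(2\Delta_\xi)=e^{\Delta_\xi/T}$. Level correlations and wave-function fluctuations therefore do not explain the much slower growth of $L_c$ reported in Ref. [3]. Finite-length effects are discussed in Ref. [7].

## V. CONCLUSION

We have derived activated conduction from the exact eigenstates of a multichannel wire. Taking only ordinary localization as input, we proved Eq. (11) at arbitrary disorder. It gives the exact activation energy for relaxation in voltage probes, equal to $\Delta_\xi/2$ at weak disorder. It confines the phonon-assisted activation energy to the range from $\Delta_\xi/2$ to $2\Delta_\xi$.

The sharp phonon-assisted value $T_0=\Delta_\xi$ and the hop length (27) are optimal-fluctuation results. They rest on the assumptions of Sec. IVA, which we have not proved. Within that accuracy, the point model has the correct activation energy because of an exact cancellation, although for $N=1$ it overestimates the length of the critical hop almost threefold.
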